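# The Shannon capacity of the seven-cycle exceeds 3.2589

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Shannon capacity of a graph is $\Theta(G)=\sup_d\alpha(G^d)^{1/d}=\lim_d\alpha(G^d)^{1/d}$, where powers are strong powers. Lovász's bound gives $\Theta(C_7)<3.3177$. The recent lower bounds known to me are as follows.

| Authors | Lower bound on $\Theta(C_7)$ |
|---|---|
| Polak and Schrijver [1] | $367^{1/5}=3.25786\ldots$ |
| Itty, Rosin, Carstensen and Reichman [2] | $3.25802\ldots$ |
| Gao [3] | $3.258789\ldots$ |
| Buys, Polak and Zuiddam [4] | $3.258805\ldots$, later $3.25882798\ldots$ |
| Tandon [5] | $3.25883262\ldots$ |

**Theorem.** $\Theta(C_7)^5>367.586$. In particular, $\Theta(C_7)>3.258905$.

The constructions in [2–5] combine "gadgets" built from eight private pairs of the Polak–Schrijver code. The present proof adds three ingredients.

1. After two exchanges, that code is cyclic and has ten private pairs. Using all ten, one copy of $C_7^5$ can serve as two gadgets at once.
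2. We connect many blocks at random through these doubly used copies. The resulting set need not be independent. However, conflicts propagate along paths, and a subcritical branching estimate lets us remove them without loss of rate.
3. Unconstrained coordinates are pooled and filled with an optimal code.

The gadget product is Gao's, extending [2], written with separation relations in the manner of Buys, Polak and Zuiddam. Lemma 1(b) is a variant of Tandon's heterogeneous product. The count in Section 6 is the standard type count for random graph covers (compare [6]), and the square-root estimate in Section 7 is of Bhattacharyya type.

The proof is asymptotic and gives no new bound on $\alpha(C_7^5)$. Its finite checks and arithmetic were done by hand, and the data needed to repeat them are displayed. Unless stated to be bounds, decimals approximate exact values to within one unit in the last place.

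**Conventions.** Let $G=C_7^5$, with vertex set $\mathbb Z_7^5$. Two vertices are *confusable* if they are equal or adjacent, and *separated* otherwise. We write $X\perp Y$ if every vertex of $X$ is separated from every vertex of $Y$.

Let $G^+$ be $G$ with an extra vertex $*$ that is confusable with everything. Give each vertex of $G$ weight $1/367$, and give $*$ weight $\omega=1.00159$. Weights multiply along words. We write $\|X\|$ for the total weight of a set $X$.

## 2. Gadgets

The *label graph* $\mathcal L$ has vertices $B,H,V,N,A,D$. Its separated pairs are exactly

$$B\perp H,V;\qquad N\perp H,V,A,D;\qquad A\perp D;\qquad A\perp V;\qquad D\perp H.$$

A *gadget* in a graph consists of six independent sets, named by these labels, that are separated whenever their labels are. Put $J=A\cup D$.

A *closing pair* for a gadget is a pair of independent sets $A^*,D^*$ with $A^*\perp D^*$, $A^*\perp V$ and $D^*\perp H$. The default closing pair is $(N\cup A,D)$.

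**Lemma 1.** Take gadgets with closing pairs in two graphs. Juxtaposition denotes the Cartesian product of a set from the first with a set from the second.

(a) The following sets form a gadget in the strong product, called the $\star$-product:

$$B=BB\cup HD\cup VA\cup AH\cup DV,\qquad N=NN\cup JJ,$$
$$X=XN\cup NX\quad\text{for }X=H,V,A,D.$$

(b) If the second graph is $(G^+)^n$, the $\star$-product has the closing pair $\big(A\{*\}^n\cup NA^*,\ D\{*\}^n\cup ND^*\big)$.

(c) The set $BB\cup HD^*\cup VA^*\cup A^*H\cup D^*V$ is independent. We call it the *closure* of the two gadgets.

*Proof.* The five label words $BB,HD,VA,AH,DV$ are pairwise separated by relations not involving $N$. This proves (c) and the independence of the new $B$.

A word with both letters in $\{H,V,A,D\}$ is separated from every word containing $N$. The word $BB$ is separated from every word containing $H$ or $V$. For $X,Y\in\{H,V,A,D\}$, the words $XN,NY,NN$ are pairwise separated. The remaining relations in (a) are inherited from one factor.

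In (b), every required separation occurs in the first coordinate unless both first coordinates are $N$. In that case it follows from the closing pair of the second gadget. ∎

For a gadget in a power of $G^+$ with $\|H\|=\|V\|$, put

$$(b,t,e,j)=(\|B\|,\|H\|,\|N\|,\|J\|),\qquad z=\|A^*\|+\|D^*\|.$$

With primes marking the two factors, Lemma 1 gives

$$b=b'b''+t'j''+j't'',\quad t=t'e''+e't'',\quad e=e'e''+j'j'',\quad j=j'e''+e'j'', \tag{1}$$

and $z=j'\omega^n+e'z''$. The conditions $\|H\|=\|V\|$ and $e+j=1$ are preserved.

## 3. Ten private pairs

Take the 367 words in the appendix of [1]. Replace $60645$ by $61655$ and $64532$ by $65531$. These are two of the private pairs of [2, 3]: each new word is confusable only with the codeword it replaces. The two new words are separated, so the set remains independent.

Apply the automorphism $x\mapsto(x_0-2,-x_1,x_2-2,-x_3,x_4-2)$ and call the result $C^0$. Define further automorphisms

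$$\varphi(y)=-(y_3,y_4,y_0,y_1,y_2),\qquad \mu(y)=(y_0,y_3,y_1,y_4,y_2).$$

Here $\varphi$ has order 10, $\varphi^2$ is the cyclic shift, and $\varphi^5=-1$.

Rewriting the list in [1] shows that $C^0$ consists of $22222$, $55555$, the cyclic shifts of $01425$, $03426$, $05352$, and the $\varphi$-orbits of these 35 words:

```
00036 00153 00255 01056 01161 01203 01305 01542 01644
02211 02323 02445 02662 03114 03226 03331 03463 03565
11124 11236 11353 12144 12256 12523 12625 13162 13264
13543 14145 14626 15532 15534 22324 23344 24325
```

Put $C^1=\mu(C^0)$. For $k\in\mathbb Z_{10}$, define the *light* words $\ell_k=\varphi^k(03443)$ and the *heavy* words $h_k^0=\varphi^k(13543)$ and $h_k^1=\varphi^k(63442)$.

**Lemma 2.**

(i) Distinct light words $\ell_k,\ell_l$ are confusable only if $l=k+5$.

(ii) The only word of $C^a$ confusable with $\ell_k$ is $h_k^a$, for $a=0,1$.

(iii) The words of $C^1$ confusable with $h_k^0$ are $\varphi^k(03652)$, $\varphi^k(22432)$, and $\varphi^l(22453)$ for $l=k,k+1,k+2$.

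(iv) The words of $C^0$ confusable with $h_k^1$ are $\varphi^k(04551)$, $\varphi^k(03331)$, $\varphi^k(54433)$, the words $\varphi^l(53452)$ for $l=k,k+3$, and, for odd $k$, the word $\varphi^k(04351)$.

*Proof.* A light word has one digit 0 and four digits in $\{3,4\}$, which gives (i). Both codes are cyclic, so for the other parts it suffices to take $k=0,5$. Inspection of $C^0$ gives:

| Word | Confusable words of $C^0$ |
|---|---|
| $\pm03443$ | $\pm13543$ |
| $\pm15334$ | $\pm\{06235,24223,24325,25345,25243\}$ |
| $63442$ | $04551,03331,54433,53452,52432$ |
| $-63442$ | the negatives of the preceding five words, and $03426$ |

For the statements about $C^1$, apply $\mu$, using $\mu(03443)=-03443$, $\mu(13543)=-63442$ and $\mu(15334)=13543$. ∎

Choose $a\in\{0,1\}$ and disjoint sets $S^+,S^-\subset\mathbb Z_{10}$ with union $S$. Put

$$B=C^a\setminus\{h_k^a:k\in S\},\qquad H=\{h_k^a:k\in S^+\}\cup\{\ell_k:k\in S^-\}.$$

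Define $V$ like $H$, with $S^+$ and $S^-$ interchanged. Let $A$ and $D$ be the sets of words of $C^{1-a}$ confusable with some word of $H$ and of $V$, respectively. Let $N$ be the rest of $C^{1-a}$.

By Lemma 2, this is a gadget under two conditions.

- Neither $S^+$ nor $S^-$ contains two elements differing by 5. This makes $H$ and $V$ independent.
- Differences between elements of $S^+$ and $S^-$ avoid $\pm1,\pm2$ if $a=0$, and avoid $\pm3$ if $a=1$. This makes $A$ and $D$ disjoint.

Lemma 2 also shows that the heavy words in $J$ are exactly the $h_k^{1-a}$ with $k\in S$, and that

$$|J|=\begin{cases}3|S|+|S+\{0,1,2\}|,&a=0,\\ 4|S|+|S+\{0,3\}|+\#\{k\in S:k\text{ odd}\},&a=1.\end{cases}$$

We use the following five gadgets.

| Gadget | $a$ | $S^+$ | $S^-$ | Size of $H$, $V$ | Size of $J$ |
|---|---|---|---|---|---|
| $U_1$ | 1 | 2, 6, 9 | 0, 1, 4, 7, 8 | 8 | 45 |
| $\mathcal G_1^0$ | 0 | 0, 1, 2 | 5, 6, 7 | $n_1=6$ | $p_1^0=28$ |
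| $\mathcal G_1^1$ | 1 | 0, 1, 7 | 2, 5, 6 | 6 | $p_1^1=37$ |
| $\mathcal G_2^0$ | 0 | 3, 4 | 8, 9 | $n_2=4$ | $p_2^0=20$ |
| $\mathcal G_2^1$ | 1 | 3, 4 | 8, 9 | 4 | $p_2^1=26$ |

The gadget $U_1$ has the parameters of the base gadget of [4]. The intersection $J(\mathcal G_1^1)\cap J(\mathcal G_2^1)$ consists of eight words, all in the orbit of $53452$.

## 4. One coordinate carrying two gadgets

The labels $B,H,V$ have *mode* 0. The labels $N,A,D$ have mode 1 and are called *exposed*. Write $\epsilon(x)$ for the mode of $x$.

Merging $H,V$ into $P$ and $A,D$ into $J$ gives the four *unsigned labels* $B,P,N,J$. The forgotten choice is the *sign*.

A *link* is a coordinate with alphabet $G$ and two *slots*, of types 1 and 2. If the slots carry labels $x$ and $y$, respectively, the set $L(x,y)$ of permitted letters is:

- $x(\mathcal G_1^{\epsilon(y)})\cap y(\mathcal G_2^{\epsilon(x)})$, if $x,y\notin\{H,V\}$;
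- $x(\mathcal G_1^{\epsilon(y)})$, if $x\in\{H,V\}$ and $y\in\{B,N\}$;
- $y(\mathcal G_2^{\epsilon(x)})$, if $y\in\{H,V\}$ and $x\in\{B,N\}$;
- empty otherwise.

Each $L(x,y)$ is independent. Its non-light letters lie in $C^{\epsilon(x)+\epsilon(y)}$, with the superscript read modulo 2. Summing over the signs of $J$ and fixing either sign of $P$, the numbers of letters are

$$W=\begin{pmatrix}357&4&341&20\\6&0&6&0\\335&4&312&18\\28&0&29&8\end{pmatrix}.$$

Rows refer to type 1 and columns to type 2, both in the order $B,P,N,J$.

**Lemma 3.** Consider two confusable permitted letters at a link. Let $x,x'$ be their labels at the slot of type $r$, and let $y,y'$ be their labels at the other slot. Suppose $x\perp x'$.

Then $y$ and $y'$ have different modes. After possibly interchanging the two letters, one of the following cases holds, where $a=\epsilon(y)$.

| Unsigned $(x,x')$ | First letter | Second letter |
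|---|---|---|
| $(P,B)$ | heavy $[n_r/2]$ | non-heavy, in $J(\mathcal G_r^a)$ $[p_r^a-n_r]$ |
| $(P,J)$ | any $[n_r]$ | heavy $[n_r]$ |
| $(J,J)$ | any $[p_r^a]$ | any $[p_r^{1-a}]$ |
| $(J,N)$, $y'\ne P$ | any $[p_r^a]$ | any $[367-p_r^{1-a}]$ |
| $(J,N)$, $y'=P$, $a=1$ | in $J(\mathcal G_1^1)\cap J(\mathcal G_2^1)$ $[8]$ | heavy $[n_{3-r}/2]$ |

Each bracket bounds the number of such letters, given the unsigned label at slot $r$, the mode at the other slot, and the sign of any $P$.

In the first four rows, called *ordinary*, the unexposed one of $y,y'$ is $B$. In the last row, called *exceptional*, it is $P$, and the signed labels $y,y'$ are not separated.

*Proof.* Let $\Lambda$ be the set of light words used by type $3-r$. The first letter lies in $x(\mathcal G_r^a)$, unless it lies in $\Lambda$ and $x\in\{B,N\}$. The analogous statement holds for the second letter.

The index sets of the two types are disjoint and invariant under adding 5. Hence $\Lambda$ is separated from the sets $H,V,A,D$ of both gadgets of type $r$. If $y,y'$ had equal modes, the relations of $\mathcal G_r^a$ would therefore separate the letters. So their modes differ.

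Suppose $x=P$, so the first letter is $h_k^a$ or $\ell_k$ for some $k$. If $x'=B$, the second letter lies in $B(\mathcal G_r^{1-a})$, and Lemma 2(ii) gives the first row. If $x'$ is exposed, the second letter lies in $C^a$ and must equal $h_k^a$. This gives the second row and rules out $(P,N)$. In both rows neither $y$ nor $y'$ is $P$.

The remaining separated pairs are $(J,J)$ and $(J,N)$. A label $J$ never shares a link with $P$. So a $P$ can occur only as $y'$ in the case $(J,N)$, and then $a=1$. The first letter then belongs to both $J(\mathcal G_1^1)$ and $J(\mathcal G_2^1)$. It is not heavy, so the second letter is not light. Finally, $x,x'$ have equal modes here, so the first assertion with the slots interchanged shows that $y,y'$ are not separated. ∎

For each unordered pair of unsigned labels, define a cost $c_r$ as follows. Sum the geometric means of the two brackets over its cases, including the choices of $a$. Count the exceptional case with a factor 16, and divide by 367.

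| Pair | $367c_r$ | $c_1\le$ | $c_2\le$ |
|---|---|---|---|
| $PB$ | $\sum_a\sqrt{(n_r/2)(p_r^a-n_r)}$ | .0485 | .0335 |
| $PJ$ | $2n_r$ | .0327 | .0218 |
| $JJ$ | $2\sqrt{p_r^0p_r^1}$ | .1755 | .1243 |
| $JN$ | $\sum_a\sqrt{p_r^a(367-p_r^{1-a})}+32\sqrt{n_{3-r}}$ | .7415 | .6975 |
| $PN$ | 0 | 0 | 0 |

## 5. The block

Give $U_1$ its default closing pair. Using Lemma 1(a,b), form

$$U_2=U_1\star U_1,\quad U_4=U_2\star U_2,\quad U_8=U_4\star U_4,\quad U_{12}=U_4\star U_8.$$

Their parameters, with $e=1-j$, are:

| | $b$ | $t$ | $j$ | $z$ |
|---|---|---|---|---|
| $U_1$ | 359/367 | 8/367 | 45/367 | 1 |
| $U_2$ | .9622241 | .0382511 | .2151623 | 1.0001950 |
| $U_4$ | .9423356 | .0600418 | .3377350 | 1.0008378 |
| $U_8$ | .9285528 | .0795271 | .4473402 | 1.0027080 |
| $U_{12}$ | .9287265 | .0858507 | .4829103 | 1.0061134 |

Take a complete binary tree with 16 leaves, which are slots. Each pair of sibling leaves has one slot of each type. At each leaf put the gadget of six singletons in $\mathcal L$. Taking $\star$-products up the tree gives a gadget $T$ in $\mathcal L^{16}$.

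Let $\mathcal K$ be the closure of $T\star U_8$ and $U_{12}$. It is independent in $\mathcal L^{16}\boxtimes(G^+)^{20}$. Its elements are *block words*. The *pattern* of a block word is its sequence of 16 unsigned labels. Its *outer part* is its component in $(G^+)^{20}$.

At each node of the tree, the patterns form four disjoint families. These are singletons at a leaf, and at other nodes

$$\mathsf B=\mathsf{BB}\cup\mathsf{PJ}\cup\mathsf{JP},\quad
\mathsf P=\mathsf{PN}\cup\mathsf{NP},\quad
\mathsf N=\mathsf{NN}\cup\mathsf{JJ},\quad
\mathsf J=\mathsf{JN}\cup\mathsf{NJ}. \tag{2}$$

In particular, $\mathsf N\cup\mathsf J$ consists of all fully exposed patterns.

Fix a pattern and the signs of its $J$'s. By induction, it has exactly one signed version in $T$, except that a pattern in $\mathsf P$ has one version in $H(T)$ and one in $V(T)$. Expanding the closure shows that the total weight of the accompanying outer parts depends only on the family. With subscripts referring to $U_8$ and $U_{12}$, it is

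$$\begin{aligned}
f_B&=b_8b_{12}=.8623716,& f_P&=j_8b_{12}+e_8z_{12}=.9714951,\\
f_N&=t_8z_{12}+z_8t_{12}=.1660965,& f_J&=t_8b_{12}+\omega^8t_{12}=.1608078.
\end{aligned}$$

Write $f(\xi)$ for this number for a pattern $\xi$.

For a pattern in $\mathsf B$, the outer part lies in $B(U_8)\times B(U_{12})$. For a fully exposed pattern, one of the two components lies in $H$ or $V$. Therefore:

$$\text{outer parts for }\mathsf B\text{ are separated from outer parts for }\mathsf N\cup\mathsf J. \tag{3}$$

Give the unsigned labels at slots of types 1 and 2 the auxiliary weights

$$u_1=(361,\,6,\,336.5,\,30.5)/367,\qquad u_2=(363,\,4,\,345.4,\,21.6)/367.$$

Let $u(\xi)$ be the product of these weights over a pattern. The $u$-weights $(b,t,e,j)$ of the four families obey (1). Define

$$Z=\sum_\xi f(\xi)u(\xi),\qquad Q(\xi)=f(\xi)u(\xi)/Z.$$

The $Q$-probability of a given restriction to a node is its $u$-weight times a number $m_X$ depending only on the node and the family $X$. At the root, $m=f/Z$. By (2), if a node has vector $m$ and one child has weights $(b,t,e,j)$, the other child has vector

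$$(m_Bb,\ \ m_Bj+m_Pe,\ \ m_Pt+m_Ne+m_Jj,\ \ m_Bt+m_Nj+m_Je).$$

These recursions give $Z=1.0457845$ and the following table.

| Node | $b$ | $t$ | $j$ | $m_B$ | $m_P$ | $m_N$ | $m_J$ |
|---|---|---|---|---|---|---|---|
| 16 slots | .9240054 | .0877715 | .4571156 | .8246169 | .9289630 | .1588248 | .1537676 |
| 8 slots | .9359479 | .0678892 | .3535685 | .7717985 | .8920695 | .2201033 | .2115383 |
| 4 slots | .9569410 | .0440505 | .2294159 | .7385656 | .8644774 | .2574345 | .2475013 |
| 2 slots | .9747982 | .0253799 | .1321793 | .7199525 | .8478345 | .2780619 | .2675590 |
| type 1 | | | | .7121056 | .8403079 | .2866844 | .2760241 |
| type 2 | | | | .7081821 | .8372067 | .2910501 | .2802022 |

Call the last two vectors $m_1,m_2$. Under $Q$, each slot of type $r$ has distribution $q_r(x)=u_r(x)m_r(x)$.

We need a coupling of $q_1$ and $q_2$. Start with

$$\pi_0(x,y)=W(x,y)\,m_1(x)\,m_2(y)/367.$$

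In units of $10^{-6}$, subtracting its row sums from $q_1$ gives $(-43,11,46,-8)$, and subtracting its column sums from $q_2$ gives $(-61,11,63,-8)$. Also $1-\sum\pi_0<7\cdot10^{-6}$.

Add the last three row defects at $(P,B),(N,B),(J,B)$. Add the last three column defects at $(B,P),(B,N),(B,J)$. Then adjust $(B,B)$, by about $-109\cdot10^{-6}$, to make the total 1. The resulting matrix $\pi$ has marginals exactly $q_1,q_2$.

The seven entries of $\pi_0$ concerned exceed $.009,\ .18,\ .014,\ .0064,\ .19,\ .010,\ .49$, respectively. Consequently

$$|\pi-\pi_0|\le .002\,\pi_0\quad\text{entrywise}. \tag{4}$$

Since $\sum|\pi-\pi_0|<3\cdot10^{-4}$ and $\ln s\le s-1$, we obtain

$$\Delta:=\sum\pi\ln\frac{\pi}{\pi_0}\le\sum\frac{(\pi-\pi_0)^2}{\pi_0}+1-\sum\pi_0<10^{-5},$$

where the sums are over nonzero entries. Hence

$$\gamma:=\ln Z-8\Delta>.04468. \tag{5}$$

## 6. Random wiring

Take $M$ blocks. A *wiring* is a bijection between their $8M$ slots of type 1 and their $8M$ slots of type 2. Each matched pair forms a link.

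A *configuration* consists of a wiring, a block word for each block, and a permitted letter for each link. Its outer parts and link letters form a word in $(G^+)^{28M}$. The weight of the configuration is the weight of this word.

Fix a wiring and patterns $\xi_1,\dots,\xi_M$. The corresponding configurations can be chosen in three stages.

1. Choose the letters at links with no label $P$. This determines the signs of all $J$'s.
2. Choose the block words. This determines the signs of all $P$'s.
3. Choose the remaining link letters.

Their total weight is therefore

$$\prod_{\text{blocks}}f(\xi)\prod_{\text{links}}\frac{W(x,y)}{367}. \tag{6}$$

If one of them is sampled proportionally to weight, the letters in stage 1 are independent and uniform. Each letter in stage 3 is heavy with probability $1/2$, independently of the other choices.

Fix compatible integer counts $MQ(\xi)+O(1)$ for the patterns and $8M\pi(x,y)+O(1)$ for the unsigned label pairs at links, with count zero wherever $W=0$. Rounding errors can be absorbed in row $B$ and column $B$. Call configurations with these counts *typical*.

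There are $\exp(M\,\mathrm{Ent}(Q)+o(M))$ pattern sequences with the prescribed counts, where $\mathrm{Ent}$ denotes entropy. For each sequence, Stirling's formula shows that the fraction of wirings with the prescribed link counts is

$$\exp\Big(-8M\sum_{x,y}\pi(x,y)\ln\frac{\pi(x,y)}{q_1(x)q_2(y)}+o(M)\Big).$$

Multiply these two quantities by (6), and substitute $Q=fu/Z$ and $q_r=u_rm_r$. This gives:

$$\text{the weight of typical configurations, averaged over wirings, is }e^{\gamma M+o(M)}. \tag{7}$$

Let $\mathbb P$ be the distribution on all typical configurations, including their wirings, proportional to weight. Under $\mathbb P$, the patterns are uniformly arranged and the wiring is uniform subject to the link counts.

Fix $d$. Start at a given block, leave by slot $o_1$, enter the next block at slot $i_2$, leave it by $o_2\ne i_2$, and so on. The probability of meeting $d$ distinct blocks, with prescribed entry slots and patterns $\xi_1,\dots,\xi_d$, tends to

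$$\prod_{k=1}^dQ(\xi_k)\prod_{k=1}^{d-1}\frac{\pi(x_k,y_k)}{8\,q_1(x_k)q_2(y_k)}. \tag{8}$$

Here $x_k,y_k$ are the labels at the two slots of the $k$th link. Indeed, a slot labelled $x$ of type 1 has a partner labelled $y$ with limiting probability $\pi(x,y)/q_1(x)$, and that partner is uniform among such slots. The same holds with the types reversed. Conditioning on boundedly many earlier choices changes these probabilities by $o(1)$.

The same exploration shows that, with probability $1-O_d(1/M)$, no walk of this kind from the given block repeats a block. Finally, by (4), each link factor in (8) is at most

$$\frac{1.002}{8}\cdot\frac{W(x_k,y_k)}{367\,u_1(x_k)u_2(y_k)}. \tag{9}$$

## 7. How conflicts propagate

A *conflict* is a pair of distinct configurations with the same wiring whose words are confusable.

The sets $L(x,y)$ are independent, so in a conflict some block has two different block words. Their outer parts are confusable and $\mathcal K$ is independent, so their labels are separated at some slot. By Lemma 3, their modes differ at the partner slot. We call this an ordinary or exceptional *entry* into the block containing the partner slot.

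A *step* from an entry at slot $i$ specifies:

- an exit slot $o\ne i$;
- for each of the two configurations, a set of patterns with prescribed mode at $i$ and prescribed unsigned label at $o$;
- a case of Lemma 3, including the value of $a$, at the link containing $o$.

A conflict that satisfies these conditions has a new entry at the partner of $o$.

For a set of patterns with fixed labels at $i$ and $o$, its *reduced weight* is its $Q$-probability divided by the $u$-weights of those two labels. Each step comes with bounds $g,g'$ on the reduced weights of its two pattern sets, valid for each label at $i$ separately. If $v,v'$ are its brackets in Lemma 3, the *cost* of the step is

$$\sqrt{gg'vv'}/367,$$

multiplied by 16 if the new entry is exceptional.

**Lemma 4.** Fix an entry slot, the kind of entry, and which configuration is exposed there. There is a finite list of steps such that every conflict with this entry follows at least one of them. The total cost is less than $.96$ for an ordinary entry and less than $15.5$ for an exceptional entry.

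*Proof.* Let the first pattern be the one exposed at $i$.

**Ordinary entry.** The second pattern has $B$ at $i$. By (2), its restriction lies in $\mathsf B$ at every node containing $i$, and at the sibling of every such node other than the root.

By (3), the first pattern is not fully exposed. Take the largest node containing $i$ on which it is fully exposed, and let $S$ be the sibling of that node. By (2), the two restrictions to $S$ lie in $\mathsf P$ and $\mathsf B$, respectively.

We cover $\mathsf P\times\mathsf B$ on $S$ by rectangles $F\times F'$. Each rectangle has a slot $o$ at which the two labels are fixed and form one of the pairs $PB$, $PN$, $JN$. These pairs are separated for all signs. Assign the rectangle the cost

$$c_r\sqrt{u_o(F)u_o(F')},$$

where $c_r$ is the cost of that pair at $o$, and $u_o$ is the $u$-weight with slot $o$ omitted.

We construct such covers of $\mathsf P\times\mathsf B$, $\mathsf P\times\mathsf N$ and $\mathsf J\times\mathsf N$ recursively. Call their total costs $K,R,O$. At a leaf these are $c_r(PB)$, $0$ and $c_r(JN)$. At any other node, with children indexed 1 and 2, use (2) and a cover in one child, as follows.

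| Pair of families | Cost |
|---|---|
| $\mathsf{JN},\mathsf{NN}$ | $O_1e_2$ |
| $\mathsf{JN},\mathsf{JJ}$ | $j_1O_2$ |
| $\mathsf{PN},\mathsf{NN}$ | $R_1e_2$ |
| $\mathsf{PN},\mathsf{JJ}$ | $\sqrt{t_1j_1}\,O_2$ |
| $\mathsf{PN},\mathsf{BB}$ | $K_1\sqrt{e_2b_2}$ |
| $\mathsf{PN},\mathsf{PJ}$ | $t_1O_2$ |
| $\mathsf{PN},\mathsf{JP}$ | $\sqrt{t_1j_1}\,R_2$ |

Include also the same rows with the children interchanged. The first two rows contribute to $O$, the next two to $R$, and the last three to $K$. This gives the upper bounds below.

| Slots in $S$ | $K$ | $R$ | $O$ | Completion factor |
|---|---|---|---|---|
| 1 | .0485 | 0 | .7415 | .782 |
| 2 | .0981 | .0445 | 1.439 | .795 |
| 4 | .259 | .244 | 2.878 | .815 |
| 8 | .748 | | | .841 |

The last column accounts for the slots outside $S$. In the first pattern, the sibling of $S$ is fully exposed, and its slots other than $i$ have total weight 1. The parent of $S$ lies in $\mathsf B$ or $\mathsf P$, so the completions contribute at most $m_P(\text{parent of }S)$. In the second pattern, they contribute exactly $m_B(i)/b(S)$. The completion factor bounds the geometric mean of these two numbers.

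Splitting each rectangle into the cases of Lemma 3 gives steps of total cost at most

$$.0485(.782)+.0981(.795)+.259(.815)+.748(.841)<.96.$$

**Exceptional entry.** The second pattern has $P$ at $i$. The block words differ, but they are separated neither at $i$ nor in their outer parts. So they are separated at some slot $o\ne i$. We use every such slot and every possible pair of labels there, with no other restriction on the patterns.

To bound the reduced weights, give each prescribed label weight 1 and the other labels at its slot weight 0. Formula (1) implies

$$b+t=b'b''+t'(e''+j'')+(e'+j')t'',\qquad e+j=(e'+j')(e''+j''). \tag{10}$$

Consider a node containing just one prescribed slot. If the prescribed label is unexposed, induction gives $e+j=0$ and $b+t\le1$, with $t=0$ when the label is $B$. If it is exposed, then $e+j=1$ and $b+t\le\tau$, where $\tau$ is the sum of the values $t$ of the siblings along the path from the slot to the node. For nodes with $1,2,4,8$ slots, we have $\tau\le0,\ .017,\ .042,\ .086$, respectively.

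Now apply (10) at the smallest node containing both $i$ and $o$.

- If $i$ is exposed and the label at $o$ is not $P$, the reduced weight is at most $2\tau m_P+m_N<.32$. Here $m$ belongs to that node and $\tau$ to its children.
- If either prescribed label is $P$, the reduced weight is at most $m_P<.93$.

There are at most eight exit slots of each type. Put $c=c_1+c_2$. The total cost is at most

$$8\Big[\sqrt{.32\cdot.93}\,\big(2c(JN)+c(JJ)+c(PB)+c(PJ)\big)+.93\big(c(PB)+c(PJ)\big)\Big]<15.5.\qquad∎$$

## 8. Proof of the theorem

**Rare paths.** An *itinerary* of length $d$ consists of the data of an initial entry, $d$ successive steps from Lemma 4, and the positions of the intermediate entry slots. It has two *sides*, one for each configuration. Each side imposes conditions on that configuration alone.

Define

$$w=\prod_{k=1}^d\frac{1.002\,g_kv_k}{8\cdot367}$$

for the first side, and define $w'$ similarly for the second.

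The $\mathbb P$-probability of satisfying the first side along distinct blocks, starting from a given block, is at most $O(w)+o(1)$, with an absolute implied constant. To see this, sum (8) over the allowed patterns and use (9). The factors $u_1u_2$ turn pattern probabilities into reduced weights. At each link, $W(x,y)$ times the conditional probability of the letter condition, summed over the allowed entry labels, is at most the bracket $v_k$. The two ends of the path cost only a constant. The same bound holds for the second side with $w'$.

Give ordinary entries potential 1 and exceptional entries potential 16. Each new entry has eight possible positions, which cancels the factor $1/8$. Since

$$1.002\max(.96,\ 15.5/16)<.98,$$

Lemma 4 and induction on $d$ give

$$\sum_{\text{itineraries}}\min(w,w')\le\sum_{\text{itineraries}}\sqrt{ww'}=O(.98^d). \tag{11}$$

**Removing conflicts.** For each itinerary, designate a side attaining $\min(w,w')$. In a configuration, *mark* a block if either of the following holds.

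- The designated side of some itinerary of length $d$ is satisfied along distinct blocks starting there.
- Some non-backtracking walk of at most $d$ links from it repeats a block.

Fix $\delta>0$. By (11) and Markov's inequality, we can choose $d$ so that, for all large $M$, at most $\delta M$ blocks are marked with $\mathbb P$-probability at least $1/2$. By (7), there is then a wiring whose typical configurations with at most $\delta M$ marked blocks have total weight at least $e^{\gamma M-o(M)}$.

Partition these configurations according to their marked set and their block words on that set. The number of classes is at most

$$\sum_{k\le\delta M}\binom Mk|\mathcal K|^k\le e^{\eta M+o(M)},$$

where $\eta\to0$ as $\delta\to0$.

No class contains a conflict. Indeed, a conflict has an entry at some block, and its two block words there differ. By Lemma 4, it follows an itinerary of length $d$ from that entry. This block is therefore marked in at least one of the two configurations. If they were in the same class, their block words there would agree.

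Taking a class of largest weight gives an independent set $Y$ in $(G^+)^{28M}$ with

$$\|Y\|\ge e^{(\gamma-\eta)M-o(M)}.$$

**Filling the stars.** Put $\theta=\Theta(G)/367$. In each word of $Y$ with $s$ stars, replace the starred coordinates by all words of a maximum independent set of $G^s$. Distinct words of $Y$ are separated at a coordinate where neither has a star, so the result is independent in $G^{28M}$.

Since $\alpha(G^s)^{1/s}\to367\theta$, we have $\alpha(G^s)\ge(367\theta)^se^{-o(M)}$ uniformly for $0\le s\le28M$. Hence

$$(367\theta)^{28M}\ge\alpha(G^{28M})\ge367^{28M}\,\|Y\|\,\min(1,\theta/\omega)^{28M}e^{-o(M)}.$$

Let $M\to\infty$ and then $\delta\to0$. We obtain $\max(\theta,\omega)^{28}\ge e^\gamma$. But $28\ln\omega<.04452<\gamma$ by (5), so $\theta^{28}\ge e^\gamma$. Therefore

$$\Theta(C_7)^5=\Theta(G)>367\,e^{.04468/28}>367.586>3.258905^5.\qquad∎$$

## References

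1. S. Polak and A. Schrijver, *New lower bound on the Shannon capacity of $C_7$ from circular graphs*, Information Processing Letters 143 (2019), 37–40; arXiv:1808.07438.
2. N. Itty, C. D. Rosin, C. Carstensen and D. Reichman, *Improved lower bounds for the Shannon capacity of odd cycles*, arXiv:2607.21517.
3. Gao, *A recursive construction improving the lower bound on the Shannon capacity of $C_7$*, preprint, 2026. The construction is restated in [4] and [5].
4. P. Buys, S. Polak and J. Zuiddam, *Lean-verified lower bounds for the Shannon capacity of odd cycles*, arXiv:2607.29681. The later bound is from their repository update, as reported in [5].
5. R. Tandon, *Strengthening recursive constructions for zero-error Shannon capacity*, arXiv:2608.30273.
6. P. O. Vontobel, *Counting in graph covers: a combinatorial characterization of the Bethe entropy function*, IEEE Transactions on Information Theory 59 (2013).
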